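\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\backslash}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}

\title[Poissonian pair correlation in discrete lattice orbits]{Poissonian pair correlation in discrete lattice orbits\\ and for lengths on Veech surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

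\begin{document}

\begin{abstract}
Burrin and Fairchild showed that the pair correlation of a discrete orbit of a lattice $\G<\SL_2(\R)$ in the plane is Poissonian on average over its linear images. We remove the average for typical lattices. For almost every nonuniform lattice in any Teichm\"uller space of positive dimension, every discrete orbit, and each of its linear images, has Poissonian pair correlation. These orbits therefore have the diffraction and the number variance of a Poisson process. We also prove that if $M$ is any Veech surface, then the squared lengths of the holonomy vectors of $gM$ have Poissonian pair correlation for almost every $g\in\SL_2(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

A nonuniform lattice $\G<G=\SL_2(\R)$ has, up to scaling, one discrete orbit in the Euclidean plane for each of its cusps. The primitive vectors of $\Z^2$ are the classical example. Veech showed that the set $S_M$ of holonomy vectors of saddle connections on a Veech surface $M$ is a finite union of such orbits \cite{V89}. Any finite union $S$ of discrete orbits has a positive density $c_S$, that is,
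\[
|S\cap B_R|\sim c_S\,\pi R^2 .
\]
One may therefore ask what $S$ looks like far from the origin, at the scale of its mean spacing.

If $\G$ has finite index in $\SL_2(\Z)$, each discrete orbit lies in a multiple of $\Z^2$. Much less is known for nonarithmetic lattices. Wu proved that $S_M$ is not uniformly discrete when $M$ is nonarithmetic \cite{Wu}. Burrin and Fairchild gave an upper bound of the expected order for the number of close pairs, and showed that the pair correlation is Poissonian after averaging over linear images of the set \cite[Theorems 1.5 and 1.7]{BF}. They left the unaveraged problem for later study. The average cannot decide it, since it has the same value for subsets of $\Z^2$.

The statistics of directions \cite{AC,FS} and the number of pairs with bounded determinant \cite{AFM,Fen} are better understood, because they follow from equidistribution tested against a fixed function. Two vectors of length $R$ at distance one typically have a determinant of order $R$, and that mechanism no longer applies to them.

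Our main theorem is a limit formula for such pairs, valid for almost every lattice. It is stated in Section~\ref{sec:main}. We first describe its consequences and a second theorem on Veech surfaces.

\subsection{Poisson statistics}

All lattices are nonuniform and contain $-I$. If the orbifold $\G\bk\mathbf H^2$ has genus $p$ and $n$ cusps and cone points, its Teichm\"uller space $\cT(\G)$ has real dimension $6p-6+2n$. This is $0$ for triangle groups and at least $2$ otherwise. ``Almost every'' refers to the Lebesgue measure class.

\subsubsection{Pair correlations in the plane}
Following \cite{BF}, for a planar set $S$ of density $c_S$ and $s>0$ put
\[
R_2(B_s,S,R)=\frac{|\{(x,y)\in S\times S:\ x\in B_R,\ 0<|y-x|\le s/\sqrt{c_S}\}|}{|S\cap B_R|}.
\]

\begin{thm}\label{thm:pair}
Suppose that $\G$ is not a triangle group. For almost every lattice in $\cT(\G)$, every discrete orbit $\Lambda$ of that lattice satisfies
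\[
\lim_{R\to\infty}R_2(B_s,A\Lambda,R)=|B_s|\qquad\text{for all $s>0$ and all $A\in\GL_2(\R)$.}
\]
\end{thm}

An exceptional set cannot be avoided, since the conclusion is false for the subgroups of finite index in $\SL_2(\Z)$.

\subsubsection{Diffraction and number variance}
The autocorrelation of $\Lambda$ is the vague limit of the measures $|B_R|^{-1}\sum_{x,y\in\Lambda\cap B_R}\delta_{y-x}$. Its Fourier transform is the diffraction measure.

\begin{coro}\label{coro:diff}
For almost every lattice as in Theorem~\ref{thm:pair}, each discrete orbit $\Lambda$ has diffraction measure $c_\Lambda^2\delta_0+c_\Lambda\Leb$, and for every bounded Borel set $\Omega\subset\R^2$,
\[
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}\big(|\Lambda\cap(z+\Omega)|-c_\Lambda|\Omega|\big)^2\,dz=c_\Lambda|\Omega| .
\]
\end{coro}

\subsubsection{Lengths of saddle connections}
Let $S$ be a finite union of discrete orbits of a lattice, and let $g\in G$. List the numbers $\frac\pi2c_S|gx|^2$, for $x\in S/\pm$, as $\lambda_1(g)\le\lambda_2(g)\le\cdots$. Their mean spacing is one.

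\begin{thm}\label{thm:length}
Let $S$ be a finite union of discrete orbits of any lattice, for instance $S=S_M$ for any Veech surface $M$. For almost every $g\in G$ and every bounded interval $I$,
\[
\lim_{N\to\infty}\frac1N\,\big|\{(i,j):\ i,j\le N,\ i\ne j,\ \lambda_i(g)-\lambda_j(g)\in I\}\big|=|I| .
\]
\end{thm}

The model is Sarnak's theorem on the values of almost every positive binary quadratic form on $\Z^2$ \cite{Sar}, later proved under explicit Diophantine conditions in \cite{EMM}. Both proofs use the arithmetic of $\Z^2$. For saddle connections, the closest results concern the uniform distribution of lengths modulo one \cite{CR,RD}.

\subsection{A limit formula for pairs}\label{sec:main}

Each cusp has a preferred orbit, called scaled; see Section~\ref{sec:scaled}.

\begin{thm}\label{thm:main}
Let $\cT$ be a real analytic submanifold of $\cT(\G)$ of dimension $d\ge2$. For almost every lattice in $\cT$, for any two of its scaled orbits $\Lambda_1,\Lambda_2$, and for every $f\in C_c(\R^2\times\R^2)$,
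\[
\lim_{R\to\infty}\frac1{R^2}\sum_{x\in\Lambda_1}\sum_{y\in\Lambda_2}f\Big(\frac xR,\,y-x\Big)
=c_{\Lambda_1}c_{\Lambda_2}\iint f(w,v)\,dw\,dv+\delta_{\Lambda_1,\Lambda_2}\,c_{\Lambda_1}\int f(w,0)\,dw,
\]
where $\delta_{\Lambda_1,\Lambda_2}$ is $1$ if $\Lambda_1=\Lambda_2$ and $0$ otherwise.
\end{thm}

This is a metric theorem, and it does not decide the question for a prescribed lattice. Veech groups of Veech surfaces form countably many conjugacy classes, so the planar problem for $S_M$ is not settled here. Our result for Veech surfaces is Theorem~\ref{thm:length}.

\subsection{Outline of the proofs and of the paper}

Section~\ref{sec:def} fixes notation and states the results we quote. Section~\ref{sec:count} contains elementary bounds for pairs.

To a pair $(x,y)$ we attach the matrix with columns $x/R$ and $y-x$. In Section~\ref{sec:crit} we show, for any lattice, that the limit formula holds as soon as these matrices become invariant in distribution under a shear. This step uses Dani's measure classification.

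Moving the lattice by $h/R$ in Teichm\"uller space shears each matrix by an amount that is linear in $h$ and depends on the pair. Two pairs whose linear forms are not proportional decorrelate as $h$ varies, so the heart of the proof is to show that these forms point in many directions. They are expressed through the vector field that describes the motion of the cusps on the circle at infinity. Section~\ref{sec:deform} shows that this field is rough at most scales, and Section~\ref{sec:geom} turns roughness into a polynomial non-concentration estimate. The upper bound on the regularity of the field comes from the usual cross-ratio argument for holomorphic motions; compare \cite{MSS,GS}. Section~\ref{sec:proof} completes the proof.

Theorem~\ref{thm:length} is proved in Section~\ref{sec:length} by a variance estimate, as in \cite{Sar}. The arithmetic input is replaced by a count of the reflections that nearly preserve the orbit. Counting through the transformations determined by pairs is an idea from incidence geometry; see \cite{ES} and, for reflections, \cite{LSZ}.

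\section{Basic definitions}\label{sec:def}

\subsection{Notation}
We write $|\cdot|$ for cardinality, Lebesgue measure or Euclidean length, and $B_R$ for the disk of radius $R$ about the origin. The matrix with columns $x,y$ is $(x\,|\,y)$, and its determinant is $x\wedge y$. We put $n_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. The notation $f\ll g$ means $|f|\le Cg$ for a constant $C$, and $f\asymp g$ means $f\ll g\ll f$. A \emph{class} is a $\G$-orbit of ordered pairs of linearly independent vectors. The group $\G$ acts freely on such pairs, and the determinant is constant on a class.

\subsection{Scaled orbits}\label{sec:scaled}
For $x\ne0$ let $u_x$ be the unipotent map $w\mapsto w+(x\wedge w)x$. Let $\Lambda^*$ be the set of $x\in\R^2$ such that $u_x$ and $-I$ generate the stabilizer of the line $\R x$ in $\G$. It is a union of finitely many orbits, one for each cusp. These are the \emph{scaled orbits}, and every discrete orbit other than $\{0\}$ is a multiple of one of them \cite[Sections 3 and 4]{BF}. The orbit $\{0\}$ is excluded throughout.

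The Shimizu--Leutbecher lemma \cite[II.C.5]{Mas} says that in a discrete subgroup of $\SL_2(\C)$ containing $n_1$, every nonzero lower left entry has modulus at least one. Applied to $u_x$ and $u_y$, it gives
\begin{equation}\label{eq:sep}
|x\wedge y|\ge1\qquad(x,y\in\Lambda^*,\ y\neq\pm x).
\end{equation}
A subset of $\G\bk G$ is relatively compact if and only if $|g^{-1}w|$ is bounded below for $\G g$ in the subset and $w\in\Lambda^*$.

\subsection{Known results}
Let $S$ be a finite union of discrete orbits.

\begin{thm}[\cite{V98,BNRW}]\label{thm:equi}
As $L\to\infty$, the measures $L^{-2}\sum_{x\in S}\delta_{x/L}$ converge vaguely to $c_S\Leb$. There is $\delta_0>0$ such that $|gS\cap B_R|=c_S\pi R^2+O_g(R^{2-2\delta_0})$ for every $g\in G$.
\end{thm}

The next bound follows by differencing Good's asymptotic formula for the number of classes; see \cite[Theorem 4, p.~116]{Good} and \cite[Theorem 7.4]{BF}.

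\begin{thm}\label{thm:good}
For $T\ge1$ there are $\ll T^{4/3}$ classes in $S\times S$ with $T\le|x\wedge y|\le T+1$.
\end{thm}

\begin{thm}[\cite{Dani}]\label{thm:dani}
Let $m$ be a probability measure on $\G\bk G$ invariant under right multiplication by all $n_s$. If $m$ gives no mass to the set of $\G g$ such that $ge_1$ is parallel to a vector of $\Lambda^*$, then $m$ is the Haar measure.
\end{thm}

\section{Counting results for pairs}\label{sec:count}

Part (4) of the following lemma is a version of \cite[Theorem 1.5]{BF} that holds at all scales.

\begin{lm}\label{lm:count}
Let $S$ be a finite union of discrete orbits. The following bounds hold, with constants depending on $S$.
\begin{enumerate}
\item A bounded convex set of area $a$, symmetric about $0$, contains $\ll1+a$ points of $S$.
\item There are $\ll T^2$ classes with $|x\wedge y|\le T$.
\item For $\lambda\in\{0,1\}$, a class of determinant $c$ contains $\ll ab/|c|$ pairs with $|x|\le a$ and $|y-\lambda x|\le b$.
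\item There are $\ll RsT$ pairs with $|x|\le R$, $|y-x|\le s$ and $0<|x\wedge y|\le T$.
\item For $R\ge1$ and $v\in\R^2$, there are $\ll R^2$ pairs in $S\cap B_R$ with $|y-x-v|\le1$.
\end{enumerate}
\end{lm}

\begin{proof}
By \eqref{eq:sep}, nonzero determinants in $S$ are bounded away from $0$, and a line through $0$ contains $O(1)$ points of $S$.

(1) Order the points in a half-plane by argument. Consecutive nonparallel points span, with the origin, triangles of area $\gg1$ with disjoint interiors.

(2) There are finitely many cusps, so after a conjugation we may assume that $x$ is a fixed multiple of $e_1\in\Lambda^*$. Applying a power of $n_1$ gives $|y_1|\le|y_2|\ll T$. Now use (1).

(3) The set $\Omega(a',b')=\{g\in G:|ge_1|\le a',\ |ge_2|\le b'\}$ has Haar measure $\ll a'b'$. The matrices $(x/c\,|\,y-\lambda x)$ in question belong to $\Omega(a/|c|,b)$ and to a single coset $\G g_0$. For a fixed small neighborhood $U$ of the identity, the sets $U\g g_0$ around them are disjoint and lie in $\Omega(2a/|c|,2b)$.

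(4) Sum (3) over the classes, using (2) on dyadic ranges.

(5) By (1) and (4), $\sum_\square|S\cap B_R\cap\square|^2\ll R^2$, where $\square$ runs over the squares of the unit grid. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lm}\label{lm:cusp}
Fix $C,s\ge1$, let $R>Cs$ and $0<\eps<1$, and consider the classes in $\Lambda^*\times\Lambda^*$ with $R/C\le|x\wedge y|\le CR$. With constants depending on $\G$, $C$ and $s$:
\begin{enumerate}
\item there are $\ll\eps R^2+R^{9/5}$ classes for which some $w\in\Lambda^*$ satisfies $|w\wedge x|\le\eps R$ and $|w\wedge(y-x)|\le s$;
\item there are $\ll\eps^2R^2$ classes for which some $w\in\Lambda^*$ satisfies $|w\wedge x|,|w\wedge y|\le\eps\sqrt R$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume that $w=e_1$, so that $w\wedge x=x_2$.

(1) Put $v=y-x$. If $x_2=0$ then $|x\wedge y|=|v_2|\le s$, which is excluded. So $r\le|x_2|<2r$ for a power of two $r$ with $1\le r\le\eps R$. A power of $n_1$ arranges that $|x_1|\le|x_2|$. The bound on $x\wedge v$ then gives $|v_1|\ll R/r$.

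If $r\le R^{2/5}$, Lemma~\ref{lm:count}(1) leaves $\ll r^2$ choices for $x$ and $\ll R$ choices for $y$. If $r>R^{2/5}$, cover the range of $v$ by $\ll R/r$ unit disks. Both $x$ and $y$ have length $\ll r+R/r$, so Lemma~\ref{lm:count}(5) leaves $\ll(R/r)(r^2+R^2/r^2)$ pairs. Summing over $r$ proves (1).

(2) By symmetry assume $|y_2|\le|x_2|$, and normalize as before, with $r\le\eps\sqrt R$. Then $|y_2|\ll r$ and $|y_1|\ll R/r$, so there are $\ll r^2R$ pairs. Sum over $r$.
\end{proof}

\section{A criterion for the limit formula}\label{sec:crit}

Fix scaled orbits $\Lambda_1,\Lambda_2$ and set
\[
\nu_R=\frac1{R^2}\sum_{\substack{x\in\Lambda_1,\ y\in\Lambda_2\\ x\ne y}}\delta_{(x/R,\ y-x)} .
\]
Let $\cM\subset\R^2\times\R^2$ be the set of invertible matrices, viewed as pairs of columns. For $f\in C_c^\infty(\cM)$ put $Df(M)=\frac{d}{ds}f(Mn_s)|_{s=0}$.

\begin{prop}\label{prop:crit}
If $\nu_{2^k}(Df)\to0$ for every $f\in C^\infty_c(\cM)$, then $\nu_R\to c_{\Lambda_1}c_{\Lambda_2}\Leb$ vaguely on $\R^2\times\R^2$ as $R\to\infty$.
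\end{prop}

\begin{proof}
For a class $P$ with representative $(x,y)$, write $M_P=(x/R\,|\,y-x)$ and $M'_P=R^{-1/2}(x\,|\,y)$. Define measures on $\G\bk\cM$ by
\[
m_R=R^{-2}\sum_P\delta_{\G M_P},\qquad m'_R=R^{-2}\sum_P\delta_{\G M'_P}.
\]
The lift of $m_R$ to $\cM$ is the restriction of $\nu_R$. By Theorem~\ref{thm:equi}, $m'_R$ tends to the measure $m'$ whose lift is $c_{\Lambda_1}c_{\Lambda_2}\Leb$. On each set $\{1/C\le|\det|\le C\}$, both families have bounded mass by Lemma~\ref{lm:count}(2). Neither loses mass to the cusps, by parts (1) and (2) of Lemma~\ref{lm:cusp} respectively.

Let $m$ be a limit point of $m_{2^k}$. Since $\det M_P=\det M'_P$, the measures $m$ and $m'$ have the same image under $\det$. By hypothesis $m$ is invariant under right multiplication by $n_s$. Lemma~\ref{lm:cusp}(1) shows that the open set
\[
\{\G M:\ 1/C<|\det M|<C,\ \ |w\wedge Me_1|<\eps\text{ and }|w\wedge Me_2|<s\text{ for some }w\in\Lambda^*\}
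\]
has $m$-measure $O_{C,s}(\eps)$. Hence $m$ gives no mass to the matrices whose first column is parallel to a vector of $\Lambda^*$. Each fiber of $\det$ is a copy of $\G\bk G$, and by Theorem~\ref{thm:dani} almost all conditional measures of $m$ on these fibers are Haar. The same is true of $m'$, so $m=m'$.

This proves convergence on $\cM$ along $R=2^k$. By Lemma~\ref{lm:count}(4), the part of a bounded set where $|\det|\le\eps$ has $\nu_R$-measure $O(\eps+R^{-2})$; the second term accounts for $y=-x$. So the convergence holds on $\R^2\times\R^2$.

Finally, if $R=t2^k$ with $1\le t\le2$, then $\nu_R(f)=t^{-2}\nu_{2^k}(f_t)$, where $f_t(w,v)=f(w/t,v)$. The functions $f_t$ form a compact family in $C_c$, which gives convergence for all $R$.
\end{proof}

\section{Deformations of lattice orbits}\label{sec:deform}

\subsection{Holomorphic families}
We use two standard facts about Teichm\"uller space \cite{Bers,Weil}.

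First, near any of its points, $\cT$ is parametrized by representations $\rho_\tau$, with $\tau\in\R^d$, that extend holomorphically to a ball $\mathbf B\subset\C^d$. For every $\tau\in\mathbf B$ the representation $\rho_\tau\colon\G\to\SL_2(\C)$ is discrete and faithful, and it sends unipotent elements to unipotent elements.

Second, nonzero tangent vectors give nontrivial infinitesimal deformations. That is, the derivative $\dot\g$ of $\rho_\tau(\g)$ in such a direction is not of the form $Y\g-\g Y$ with $Y\in\mathfrak{sl}_2(\R)$ independent of $\g$.

Fix a real point $\tau_0$ in the concentric ball $\frac14\mathbf B$, and identify $\G$ with $\rho_{\tau_0}(\G)$. In Sections~\ref{sec:deform} to~\ref{sec:proof}, constants may depend on $\tau_0$.

For $x\in\Lambda^*$ there is a unique holomorphic function $x(\tau)\in\C^2$ with $x(\tau_0)=x$ and $\rho_\tau(u_x)=u_{x(\tau)}$. It satisfies $(\g x)(\tau)=\rho_\tau(\g)x(\tau)$. For real $\tau$, the vectors $x(\tau)$ make up the scaled orbits of $\rho_\tau(\G)$. The Shimizu--Leutbecher lemma gives
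\begin{equation}\label{eq:sepC}
|x(\tau)\wedge y(\tau)|\ge1\qquad(\tau\in\mathbf B,\ y\neq\pm x).
\end{equation}
The conclusion of Theorem~\ref{thm:main} is unaffected by conjugation. We may therefore choose the family, once and for all, so that $e_1\in\Lambda^*$ and $e_1(\tau)=e_1$.

\begin{lm}\label{lm:der}
Let $\tau\in\frac12\mathbf B$, let $x,y\in\Lambda^*$ be nonparallel, let $\g\in\G$, and let $k\in\{1,2\}$. Then
\begin{gather*}
\log|2x(\tau)\wedge y(\tau)|\asymp\log|2x\wedge y|,\qquad \log(2+\|\rho_\tau(\g)\|)\asymp\log(2+\|\g\|),\\
\|\nabla\log(x(\tau)\wedge y(\tau))\|\ll\log|2x\wedge y|,\qquad \|\nabla^kx(\tau)\|\ll|x(\tau)|\log^k(2+|x|),\\
\|\nabla\rho_\tau(\g)\|\ll\|\rho_\tau(\g)\|\log(2+\|\g\|).
\end{gather*}
\end{lm}

\begin{proof}
By \eqref{eq:sepC}, the holomorphic function $\log(2x(\tau)\wedge y(\tau))$ has positive real part on $\mathbf B$. By Harnack's inequality and Cauchy's estimates, its real part is of constant order on $\frac12\mathbf B$ and bounds its first two derivatives there.

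Fix nonparallel $p,p'\in\Lambda^*$. The identity $(p\wedge p')x=(x\wedge p')p-(x\wedge p)p'$ transfers these bounds to $x(\tau)$. The identity $\g=(\g p\,|\,\g p')(p\,|\,p')^{-1}$ transfers them to $\rho_\tau(\g)$.
\end{proof}

In particular, if $|\tau-\tau_0|\le R^{-1/2}$, then any of these determinants or norms that is at most a fixed power of $R$ at one of the two points changes by a factor $1+o(1)$ between them.

\subsection{The motion of the cusps}
Let $\xi\in\R^d$, and let a dot denote the derivative at $\tau_0$ in the direction $\xi$. For a vector $x$ with $x_2\ne0$ put $\theta_x=x_1/x_2$. The formula
\[
Z(\theta_x)=\dot\theta_x\qquad(x\in\Lambda^*,\ x\ne\pm e_1)
\]
defines a function $Z=Z_\xi$ on a dense subset of $\R$. It depends linearly on $\xi$.

For a function $b$ on a compact interval $I$, let $\dev_Ib$ be the maximal distance between $b$ and its chord over $I$. This is within a factor $2$ of the distance from $b$ to the affine functions.

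Let $0<\eta,\rho<1$. We call $\vartheta\in\R$ \emph{$\eta$-deep at scale $\rho$} if some $w\in\Lambda^*$ satisfies
\[
|w_2|<\eta\rho^{-1/2},\qquad|w_1-\vartheta w_2|<\eta\rho^{1/2}.
\]
These numbers form a union of intervals of radius $\eta\rho^{1/2}/|w_2|\ge\rho$. By Lemma~\ref{lm:count}(1), the intervals meeting a fixed bounded set have total length $\ll\eta^2$.

\begin{lm}\label{lm:Z}
The following hold uniformly for $|\xi|=1$.
\begin{enumerate}
\item The function $Z$ extends continuously to $\R$, and $\dev_IZ\ll|I|$ for every interval $I$. On bounded sets, $|Z(\theta)-Z(\theta')|\ll|\theta-\theta'|\log(2+|\theta-\theta'|^{-1})$.
\item The function $H(w)=-w_2^2Z(\theta_w)$ extends continuously to $\R^2\setminus\{0\}$, and
\begin{equation}\label{eq:H}
H(\g w)=H(w)+\g w\wedge\dot\g w\qquad(\g\in\G).
\end{equation}
\item Given $\eta$ and $C$, there is $c>0$ with the following property. If $\vartheta$ is not $\eta$-deep at scale $\rho$, then $\dev_IZ\ge c\rho$ for every interval $I\subset[\vartheta-C\rho,\vartheta+C\rho]$ with $|I|\ge\rho/C$.
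\end{enumerate}
\end{lm}

\begin{proof}
(1) Take three cusps $\theta_0<\theta<\theta_1$. By \eqref{eq:sepC}, the ratio $\lambda=(\theta-\theta_0)/(\theta_1-\theta_0)$ is holomorphic in $\tau$ and omits the values $0$ and $1$. Its value at $\tau_0$ lies in $(0,1)$, so Schottky's theorem gives $\dot\lambda\ll1$. On the other hand,
\[
(\theta_1-\theta_0)\dot\lambda=Z(\theta)-(1-\lambda)Z(\theta_0)-\lambda Z(\theta_1).
\]
This is the bound on $\dev_IZ$. It shows that the slopes of the chords over two nested intervals of comparable length differ by $O(1)$, which gives the modulus of continuity.

(2) For $w\in\Lambda^*$ we have $H(w)=w\wedge\dot w$, and \eqref{eq:H} follows by differentiating $\g w$. By homogeneity and continuity, \eqref{eq:H} holds wherever both sides are defined. It then extends $H$ continuously across the line $w_2=0$.

(3) For $g\in G$, let $\Delta_\xi(g)$ be the uniform distance on $[-1,1]$ from $t\mapsto H\big(g\binom t1\big)$ to the polynomials of degree at most two. It is continuous in $(\xi,g)$, and by \eqref{eq:H} it depends only on $\G g$.

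We claim that $\Delta_\xi(g)>0$. Otherwise $H$ agrees with a quadratic form on an open cone. The $\G$-translates of this cone cover $\R^2\setminus\{0\}$. By \eqref{eq:H}, $H$ is then locally, and hence globally, a quadratic form. Write $H(w)=w\wedge Yw$ with $Y\in\mathfrak{sl}_2(\R)$. Then \eqref{eq:H} gives $\dot\g=Y\g-\g Y$ for all $\g$, which is excluded.

Now let $g_{\vartheta,\rho}=\rho^{-1/2}\left(\begin{smallmatrix}\rho&\vartheta\\0&1\end{smallmatrix}\right)$, so that $H\big(g_{\vartheta,\rho}\binom t1\big)=-Z(\vartheta+\rho t)/\rho$. If $\vartheta$ is not $\eta$-deep at scale $\rho$, then $|g_{\vartheta,\rho}^{-1}w|\ge\eta$ for all $w\in\Lambda^*$. So $\G g_{\vartheta,\rho}$ lies in a compact set depending only on $\eta$. The matrix built in the same way from the center and radius of $I$ differs from $g_{\vartheta,\rho}$ by a bounded factor on the right. A positive continuous function is bounded below on a compact set, and (3) follows.
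\end{proof}

\subsection{Velocities}
For nonparallel $x,y\in\Lambda^*$ and $v=y-x$, define
\begin{equation}\label{eq:V}
V_\xi(x,y)=\frac{H(v)-v\wedge\dot v}{x\wedge y}.
\end{equation}
This is linear in $\xi$. Replacing $(x,y)$ by $(\g x,\g y)$ adds $\g v\wedge\dot\g v$ to both $H(v)$ and $v\wedge\dot v$. So $V_\xi$ depends only on the class $P$ of $(x,y)$, and we write $V_\xi(P)$.

Let $\cU$ be the open set of pairs in $\R^2\times\R^2$ with $x_2y_2(y_2-x_2)(x\wedge y)\ne0$. On $\cU$ put $\vartheta=\theta_{y-x}$ and
\[
B(x,y)=\frac{Z(\vartheta)-Z(\theta_y)}{\vartheta-\theta_y}-\frac{Z(\vartheta)-Z(\theta_x)}{\vartheta-\theta_x}.
\]
The function $B$ is unchanged when $x$ and $y$ are multiplied by the same scalar.

\begin{lm}\label{lm:V}
If $x,y\in\Lambda^*$ and $(x,y)\in\cU$, then $V_\xi(x,y)=\dot y_2/y_2-\dot x_2/x_2+B(x,y)$.
\end{lm}

\begin{proof}
We have $v\wedge\dot v=-v_2^2\dot\vartheta$ and $\frac1{\vartheta-\theta_x}-\frac1{\vartheta-\theta_y}=\frac{v_2^2}{x\wedge y}$. Therefore
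\[
V_\xi(x,y)=\big(\dot\vartheta-Z(\vartheta)\big)\Big(\frac1{\vartheta-\theta_x}-\frac1{\vartheta-\theta_y}\Big).
\]
The lemma follows by taking the logarithmic derivative of the identity $x_2(\vartheta-\theta_x)=y_2(\vartheta-\theta_y)$.
\end{proof}

\section{Geometric estimates}\label{sec:geom}

\begin{prop}\label{prop:spread}
Let $C\ge1$ and $\eps>0$. There is $\kappa>0$ such that the following holds for all large $R$. One can discard at most $\eps R^2$ of the classes in $\Lambda^*\times\Lambda^*$ with $R/C\le|x\wedge y|\le CR$ in such a way that, for every unit vector $\xi$, at most $R^{2-\kappa}$ of the remaining ones satisfy $|V_\xi(P)|\le R^{-1/8}$.
\end{prop}

\begin{proof}
Put $L=\sqrt R$ and $\delta=R^{-1/8}$.

\emph{Step 1: discarding.} By Lemma~\ref{lm:cusp}(2) and Theorem~\ref{thm:equi}, there is a compact set $\cK\subset\cU$ such that all but $\eps R^2/3$ classes have a representative with $(x,y)/L\in\cK$. Choose one such representative in each class and discard the other classes. Fix a compact neighborhood $\cK'$ of $\cK$ in $\cU$.

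Call $x$ crowded if more than $N$ points of $\Lambda^*$ lie within distance one of it. By Lemma~\ref{lm:count}(5), there are $\ll L^2/N$ crowded points of length $\ll L$. Fix $N$ so that at most $\eps R^2/3$ of our pairs contain a crowded point, and discard them.

Surround each remaining point $(x,y)/L$ by the product of two disks of radius $1/(2L)$, which we call its \emph{cell}. Each point of $\R^4$ belongs to at most $N^2$ cells.

Let $q\ge2$ be an integer, to be chosen in Step 3. Put $\rho_j=q^{-j}$, and let $J$ be the largest integer with $\rho_J\ge R^{-1/16}$. Suppose $1\le j\le J$ and $\vartheta(x,y)$ is $\eta$-deep at scale $\rho_j$. On the cell of $(x,y)$ the function $\vartheta$ varies by $O(1/L)\le\rho_j$, so it stays in one of the deep intervals, doubled. Since $\vartheta$ is a submersion on $\cU$, there are $\ll N^2\eta^2L^4$ such pairs for each $j$.

Discard the pairs that are $\eta$-deep at more than $J/2$ of the scales $\rho_1,\dots,\rho_J$. Their number is $\ll N^2\eta^2L^4$, with a constant independent of $q$. We fix $\eta$ so that this is at most $\eps R^2/3$. None of these choices depends on $\xi$.

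\emph{Step 2: rectangles.} Fix a unit vector $\xi$. Suppose that $\beta L^4$ of the remaining pairs satisfy $|V_\xi|\le\delta$. They are the edges of a bipartite graph with $\ll L^2$ vertices. By two applications of the Cauchy--Schwarz inequality, there is an edge $(x',y')$ for which $\gg\beta^4L^4$ edges $(x,y)$ have the property that $(x,y')$ and $(x',y)$ are edges too.

In the alternating sum of $V_\xi$ over these four edges, the terms $\dot x_2/x_2$ and $\dot y_2/y_2$ of Lemma~\ref{lm:V} cancel. Thus
\[
\Xi(x,y):=B(x,y)-B(x,y')-B(x',y)+B(x',y')
\]
satisfies $|\Xi(x,y)|\le4\delta$. Divide all vectors by $L$, and let $E\subset\R^4$ be the union of the cells of these edges $(x,y)$. Then $|E|\gg\beta^4$. Using Lemma~\ref{lm:Z}(1), we see that at every point $(x,y)$ of $E$:
\begin{itemize}
\item the pairs $(x,y)$, $(x,y')$ and $(x',y)$ lie in $\cK'$;
\item $|\Xi(x,y)|\le5\delta$;
\item for at least $J/2$ indices $j$, the number $\vartheta(x,y)$ is within $\rho_j$ of a number that is not $\eta$-deep at scale $\rho_j$.
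\end{itemize}
It suffices to prove that $|E|\ll R^{-\kappa'}$ for some $\kappa'>0$, uniformly in $\xi$, $x'$ and $y'$.

\emph{Step 3: holes.} Fix unit vectors $x^0,y^0$, and let $E^0$ be the set of $(t,t')$ with $(e^tx^0,e^{t'}y^0)\in E$. It lies in a fixed bounded set. In these coordinates
\[
\Xi=b(t'-t)+b_1(t)+b_2(t'),\qquad b(s)=B(x^0,e^sy^0).
\]
Within a fixed distance of $E^0$, each of $b,b_1,b_2$ has the form $\alpha\cdot(Z\circ\sigma)+\alpha_0$. Here $\alpha,\alpha_0,\sigma$ are bounded in $C^2$, and $|\alpha|,|\sigma'|\gg1$. Indeed, for $b$ we have $\sigma=\vartheta$, $\alpha=\frac1{\vartheta-\theta_y}-\frac1{\vartheta-\theta_x}$ and $\sigma'=-1/\alpha$. The other two functions arise in the same way from the pairs $(x,y')$ and $(x',y)$.

Let $I$ be an interval of small length $\rho$, and let $\ell$ be the chord of $Z$ over $\sigma(I)$. Its slope is $O(\log(1/\rho))$, and therefore so is the second derivative of $\alpha\cdot(\ell\circ\sigma)+\alpha_0$. One can also solve for $Z$ in terms of $b$ and argue in the same way. This gives
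\begin{equation}\label{eq:dev}
\dev_Ib\ll\dev_{\sigma(I)}Z+\rho^{3/2},\qquad\dev_{\sigma(I)}Z\ll\dev_Ib+\rho^{3/2},
\end{equation}
and likewise for $b_1$ and $b_2$. By Lemma~\ref{lm:Z}(1), there is $C_0$ such that on every small square of side $\rho$ near $E^0$, the function $\Xi$ is within $C_0\rho$ of an affine function.

Consider the grid of squares of side $\rho_j$. Call such a square \emph{shallow} if it meets $E^0$ and if, at one of its points, $\vartheta$ is within $\rho_j$ of a number that is not $\eta$-deep at scale $\rho_j$. We claim that for suitable $q$ and $j_0$, and for $j_0\le j<J$, every shallow square of side $\rho=\rho_j$ contains a square of the next grid that is disjoint from $E^0$.

Let $I$ be the interval of radius $\rho/4$ about the value of $t'-t$ at the center of the square. By Lemma~\ref{lm:Z}(3) and \eqref{eq:dev}, we have $\dev_Ib\ge c\rho$ once $\rho$ is small. The constant $c>0$ does not depend on $q$. Let $s\in I$ be a point where $b$ is farthest from its chord, and let $k$ be the distance from $s$ to the nearer endpoint of $I$. Then
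\[
|b(s+k)-2b(s)+b(s-k)|\ge c\rho .
\]
Choose $(t,t')$ with $t'-t=s$, within $\rho/8$ of the center in each coordinate. The four points $(t,t')$, $(t+k,t')$, $(t,t'+k)$, $(t+k,t'+k)$ lie in the square. The alternating sum of $\Xi$ over them is the second difference above, up to sign. Hence $|\Xi|\ge c\rho/4$ at one of them.

Choose an integer $q_1\ge16C_0/c$ and set $q=8q_1$. Divide the square into $q_1^2$ equal squares, and take one that contains the point just found. On it, $\Xi$ is within $c\rho/16$ of an affine function $\ell$. So $\max|\ell|\ge3c\rho/16$ there, and the maximum is attained at a corner. On the square of side $\rho/q$ at that corner we have $|\ell|\ge\frac34\max|\ell|$. Therefore $|\Xi|\ge5c\rho/64$ on that square. This exceeds $5\delta$ for large $R$, because $\rho\ge R^{-1/16}$. The claim follows.

\emph{Step 4: conclusion.} Choose a point uniformly in a square of side $\rho_{j_0}$, and reveal the smaller grid squares containing it one after another. Whenever the current square is shallow, the point falls into the hole found in Step 3 with probability $q^{-2}$. A point of $E^0$ lies in at least $J/2-j_0-1$ shallow squares and avoids all their holes. Hence
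\[
|E^0|\ll(1-q^{-2})^{J/2}\ll R^{-\kappa'}
\]
for some $\kappa'>0$. Integrating over $x^0$ and $y^0$ gives $|E|\ll R^{-\kappa'}$, and so $\beta\ll R^{-\kappa'/4}$.
\end{proof}

\section{Proof of the limit formula}\label{sec:proof}

Fix two scaled orbits. For real $\tau$, let $\nu_{R,\tau}$ be the measure of Section~\ref{sec:crit} formed from the corresponding orbits of $\rho_\tau(\G)$. Put $K=R^{1/4}$.

\begin{prop}\label{prop:local}
Let $f\in C_c^\infty(\cM)$ be real and let $\eps>0$. There is $\kappa>0$, depending also on $\tau_0$, such that for all large $R$,
\[
\big|\{h\in\R^d:\ |h|\le K,\ |\nu_{R,\tau_0+h/R}(Df)|>\eps\}\big|\le R^{-\kappa}K^d .
\]
\end{prop}

\begin{proof}
Write $\tau=\tau_0+h/R$. For a class $P$ with representative $(x,y)$, let $M_P(\tau)=(x(\tau)/R\,|\,y(\tau)-x(\tau))$. Then
\begin{equation}\label{eq:unfold}
\nu_{R,\tau}(Df)=\frac1{R^2}\sum_P\ \sum_{\g\in\G}Df\big(\rho_\tau(\g)M_P(\tau)\big).
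\end{equation}
By Lemma~\ref{lm:der}, only classes with $R/C\le|x\wedge y|\le CR$ contribute, where $C$ depends on $f$. If two elements $\g,\g'$ contribute to the same inner sum, then $\rho_\tau(\g'\g^{-1})$ is bounded. So each inner sum has $O(1)$ nonzero terms, uniformly in $h$.

We may therefore discard $\eps'R^2$ classes, with $\eps'$ small, at a cost of at most $\eps/3$ for all $h$ at once. We use this freedom to apply Proposition~\ref{prop:spread}. By Lemma~\ref{lm:cusp}(1), we may also arrange that each remaining class has a representative for which $M_P=M_P(\tau_0)$ is bounded.

For this representative put $v=y-x$ and $c=x\wedge y$. Then $|x|,|y|\ll R$, $|v|\ll1$ and $|c|\asymp R$. Let dots denote derivatives in the direction $\xi=h$. By Lemma~\ref{lm:der} and Taylor's formula,
\[
\frac{x(\tau)}R=\frac xR+O\Big(\frac{K\log R}R\Big),\qquad v(\tau)=v+\frac{\dot v}R+O\Big(\frac{K^2\log^2R}R\Big).
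\]
Write $\dot v=\alpha x+\beta v$. Then
\[
\beta=\frac{\dot c-\dot x\wedge v}{c}\ll K\log R,\qquad \alpha=\frac{\dot v\wedge v}{c}\ll K\log R .
\]
By \eqref{eq:V} and the continuity of $H$, we have $\alpha=V_h(P)+O(K/R)$. Hence
\[
M_P(\tau)=M_P\,n_{V_h(P)}+O(K^2R^{-1}\log^2R).
\]

Both $M_P(\tau)$ and $M_Pn_{V_h(P)}$ have norm $\ll K\log R$ and determinant of order one. So only elements $\g$ with $\|\g\|\ll K\log R$ can move either of them into the support of $f$, whether acting through $\rho_\tau$ or through $\rho_{\tau_0}$. For such $\g$, Lemma~\ref{lm:der} gives
\[
\rho_\tau(\g)M_P(\tau)-\g M_P\,n_{V_h(P)}\ll K^3R^{-1}\log^3R=o(1).
\]
Put $\phi_P(s)=\sum_\g f(\g M_Pn_s)$. The functions $\phi_P$ and $\phi_P'$ are bounded uniformly in $P$ and $s$. We have shown that, for large $R$, the sum \eqref{eq:unfold} differs by at most $\eps/2$ from
\[
\Sigma(h)=\frac1{R^2}\sum_P\phi'_P\big(V_h(P)\big),
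\]
where $P$ runs over the remaining classes.

We now bound the mean square of $\Sigma$. Given a remaining class $P'$, choose a unit vector $\xi$ with $V_\xi(P')=0$. This is possible because $d\ge2$. Along each line in the direction $\xi$, the function $\phi'_{P'}(V_h(P'))$ is constant. If $|V_\xi(P)|>R^{-1/8}$, then the integral of $\phi'_P(V_h(P))$ over any segment of such a line is $O(R^{1/8})$. In that case
\[
\frac1{K^d}\int_{|h|\le K}\phi'_P(V_h(P))\,\phi'_{P'}(V_h(P'))\,dh\ll\frac{R^{1/8}}K=R^{-1/8}.
\]
By Proposition~\ref{prop:spread} there are at most $R^{2-\kappa}$ other classes $P$, and for these the left side is $O(1)$. Thus
\[
K^{-d}\int_{|h|\le K}\Sigma(h)^2\,dh\ll R^{-1/8}+R^{-\kappa},
\]
and Chebyshev's inequality completes the proof, with a smaller $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to treat the real points of $\frac14\mathbf B$ and one choice of two cusps. Fix $f$ and $\eps$. Let $T_n$ be the set of points $\tau_0$ at which Proposition~\ref{prop:local} holds with $\kappa=1/n$ for all $R\ge n$. These sets cover the real points of $\frac14\mathbf B$.

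For $R\ge n$, a maximal $K/R$-separated subset of $T_n$ has $\ll(R/K)^d$ points, and the balls of radius $K/R$ about them cover $T_n$. So the set of $\tau\in T_n$ with $|\nu_{R,\tau}(Df)|>\eps$ has outer measure $\ll R^{-1/n}$. This is summable over $R=2^k$. By the Borel--Cantelli lemma, $\limsup_k|\nu_{2^k,\tau}(Df)|\le\eps$ for almost every $\tau$.

Let $\eps$ tend to $0$ along a sequence. Let $f$ run through a countable family that is $C^1$-dense among the test functions supported in each member of a compact exhaustion of $\cM$. For fixed $\tau$ the measures $\nu_{R,\tau}$ are locally uniformly bounded, so the hypothesis of Proposition~\ref{prop:crit} holds for almost every $\tau$. That proposition gives the first term of the formula. The second term comes from the pairs $x=y$, by Theorem~\ref{thm:equi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pair} and Corollary~\ref{coro:diff}]
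Apply Theorem~\ref{thm:main} with $\cT=\cT(\G)$ and $\Lambda_1=\Lambda_2$. By a change of variables, the limit formula passes to every invertible linear image $S$ of a scaled orbit, with density $c_S$. The limit of the terms with $x\ne y$ is absolutely continuous. We may therefore test them against the indicator function of $B_1\times B_{s/\sqrt{c_S}}$, which proves Theorem~\ref{thm:pair}.

In the same way, the autocorrelation of $\Lambda$ is $c_\Lambda\delta_0+c_\Lambda^2\Leb$, and its Fourier transform is as stated. The function $v\mapsto|\Omega\cap(\Omega-v)|$ is continuous with compact support. Testing against it shows that the mean of $|\Lambda\cap(z+\Omega)|^2$ over $B_R$ tends to $c_\Lambda|\Omega|+c_\Lambda^2|\Omega|^2$. The mean of $|\Lambda\cap(z+\Omega)|$ tends to $c_\Lambda|\Omega|$, and the formula for the variance follows.
\end{proof}

\section{Lengths of saddle connections}\label{sec:length}

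Let $S$ be as in Theorem~\ref{thm:length}. For a Veech surface we adjoin $-I$ to the Veech group, which is harmless since $S_M=-S_M$. The conclusion depends only on the ray through the form $Q(x)=|gx|^2$. So it suffices to prove it for almost every $Q$ in the three-dimensional cone of positive definite forms. By Theorem~\ref{thm:equi},
\begin{equation}\label{eq:NQ}
|\{x\in S:Q(x)\le t\}|=a_Qt+O_Q(t^{1-\delta_0}),\qquad a_Q=\pi c_S/\sqrt{\det Q}.
\end{equation}

\begin{prop}\label{prop:smooth}
Let $h\in C_c^\infty(0,\infty)$ be nonnegative, and let $\phi$ be a Schwartz function with $\hat\phi\in C_c^\infty(\R)$. For almost every $Q$, as $X=2^k\to\infty$,
\[
P_X(Q):=\frac1X\sum_{\substack{x,y\in S\\ y\ne\pm x}}h\Big(\frac{Q(x)}X\Big)h\Big(\frac{Q(y)}X\Big)\phi\big(Q(x)-Q(y)\big)\longrightarrow a_Q^2\int h^2\int\phi .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:length}, given Proposition~\ref{prop:smooth}]
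The indicator function of an interval has majorants and minorants $\phi$ of the above kind whose integrals are arbitrarily close. Use a countable family of these and of functions $h$. For almost every $Q$, every bounded interval $I$ and all $0<a<b$, the number of pairs $y\ne\pm x$ with $Q(x),Q(y)\in[aX,bX]$ and $Q(x)-Q(y)\in I$ is then $(a_Q^2(b-a)|I|+o(1))X$ along $X=2^k$.

Summing over overlapping dyadic ranges shows that the pairs with $Q(x)\le aX$ number $O(aX+1)$. Hence the number of pairs with values at most $t$ is $(a_Q^2|I|+o(1))t$ as $t\to\infty$. Passing to $S/\pm$ and rescaling by $a_Q/2$ gives the theorem.
\end{proof}

\subsection{Almost symmetries}
For independent vectors $x,y$, let $\sigma_{xy}$ be the linear map that exchanges them. It is an involution of determinant $-1$. With $A_{xy}=xx^{\mathsf T}-yy^{\mathsf T}$, we have
\begin{equation}\label{eq:refl}
\sigma_{xy}=\frac{1}{x\wedge y}\,A_{xy}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\det A_{xy}=-(x\wedge y)^2,\qquad\|A_{xy}\|\asymp|x-y|\,|x+y| .
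\end{equation}

Let $R=\sqrt X$, let $1\le T\ll X$, and put $\beta=T^{-\eps}$. Let $S'$ be the set of $x\in S$ with $|x|\ll R$ such that at most $\beta^{-2}$ points of $S$ lie within distance one of $x$. For $\rho\asymp\beta^{-4}R/T$, let $E$ be the number of quadruples $(x,y,x',y')\in(S')^4$ with
\[
|x\wedge y|\ge\beta X,\qquad|\sigma_{xy}x'-y'|\le\rho .
\]

\begin{lm}\label{lm:energy}
If $\eps>0$ is a small enough absolute constant, then $E\ll\beta^3X^4/T$.
\end{lm}

\begin{proof}
Given $x,y,x'$, there are $\ll\beta^{-2}(1+\rho^2)$ choices for $y'$. Hence
\[
TE/X^4\ll\beta^{-10}(T/X+1/T).
\]
Let $\eta$ be a small absolute constant, fixed at the end of the proof, and take $\eps=\eta/100$. The bound above proves the lemma when $T\le X^{1-\eta}$.

Now assume $T>X^{1-\eta}$. We write $\lessapprox$ for inequalities that hold up to a factor $O(X^{O(\eta)})$, with an absolute constant in the exponent. Then $\beta^{-1}\lessapprox1$, $\|\sigma_{xy}\|\lessapprox1$ and $\rho\lessapprox1/R$. Put $\theta=1/24$.

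By Lemma~\ref{lm:count}(1), there are $\lessapprox X^{3-\theta}$ quadruples with $|x\wedge x'|\le X^{1-\theta}$. Let $E_1$ count the others. By the Cauchy--Schwarz inequality, $E_1^2\ll X^2F$, where $F$ counts the sextuples $(x,x',y,y',z,z')$ such that both $(x,y,x',y')$ and $(x,z,x',z')$ are counted by $E_1$.

The sextuples with $\min|z\pm y|\le X^{-\theta}R$ number $\lessapprox E_1X^{1-2\theta}$. For the remaining ones, we first choose $y,y',z,z'$ and then $x,x'$.

Both $y\wedge y'$ and $z\wedge z'$ equal $-x\wedge x'+O(R\rho)$. So they are $\gg X^{1-\theta}$ in absolute value, and they differ by $\lessapprox1$. There are $\ll X^2$ choices for $(y,y')$. By Theorem~\ref{thm:good} there are then $\lessapprox X^{4/3}$ choices for the class of $(z,z')$. By Lemma~\ref{lm:count}(3), each class leaves $\ll X^\theta$ pairs.

Put $g=\sigma_{xz}\sigma_{xy}\in G$ and $g_0=(z\,|\,z')(y\,|\,y')^{-1}$. The matrix $g_0$ depends only on the vectors already chosen. We have $gy=z$ and $|gy'-z'|\lessapprox1/R$, so $\|g-g_0\|\lessapprox X^{\theta-1}$. Moreover,
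\[
x\wedge gx=\sigma_{xz}z\wedge\sigma_{xz}y=y\wedge z .
\]
Thus $x$ satisfies
\begin{equation}\label{eq:conic}
|x\wedge g_0x-y\wedge z|\lessapprox X^\theta .
\end{equation}

Since $\det g=1$ and $|gy\pm y|>X^{-\theta}R$ for both signs, the traceless part of $g$ has norm $\gg X^{-\theta}$. The same is then true of $g_0$. So the quadratic form $x\wedge g_0x$ has an eigenvalue of size $\gg X^{-\theta}$. Every line parallel to a corresponding eigenvector meets the set \eqref{eq:conic} in length $\lessapprox X^\theta$. The part of this set where $|x|\ll R$ therefore has area $\lessapprox RX^\theta$. Its boundary lies on two conics and a circle, and has length $\ll R$. So it meets $\lessapprox X^{1/2+\theta}$ unit squares, and there are $\lessapprox X^{1/2+\theta}$ choices for $x$. Finally, $|x'-\sigma_{xy}y'|\lessapprox1/R$ leaves $\lessapprox1$ choices for $x'$.

Altogether $F\lessapprox E_1X^{1-2\theta}+X^{23/6+2\theta}$. It follows that
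\[
E\lessapprox X^{3-\theta}+X^{35/12+\theta}\ll X^{3-1/24}.
\]
This proves the lemma once $\eta$ is small enough.
\end{proof}

\subsection{Second moment estimate}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $T_0$ be a power of two with $T_0\asymp X^{\delta_0/2}$. A smooth dyadic partition of $\hat\phi$ gives
\[
\phi(t)=\sum_T\frac TX\,\phi_T\Big(\frac TX\,t\Big),\qquad T=T_0,\,2T_0,\,4T_0,\dots,\quad T\ll X .
\]
Here the $\phi_T$ are bounded in the Schwartz space and $\int\phi_{T_0}=\int\phi$. For $T>T_0$, the function $\hat\phi_T$ is supported in $\frac12\le|u|\le2$. Write $P_X=\sum_TP_{X,T}$ accordingly.

For $T=T_0$, partial summation with \eqref{eq:NQ} evaluates the sum over $y$ as
\[
h(Q(x)/X)\,a_Q\int\phi+O\big(T_0^{-1}+T_0X^{-\delta_0}+T_0/X\big).
\]
Hence $P_{X,T_0}(Q)\to a_Q^2\int h^2\int\phi$ for every $Q$.

Let $\omega\ge0$ be a smooth function with compact support in the cone of positive definite forms. We will show that
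\begin{equation}\label{eq:L1}
\int|P_{X,T}(Q)|\,\omega(Q)\,dQ\ll T^{-\eps/2}\qquad(T>T_0),
\end{equation}
with $\eps$ as in Lemma~\ref{lm:energy}. These bounds are summable over $T>T_0$ and $X=2^k$, so the proposition will follow.

Only vectors of length $\asymp R$ contribute to \eqref{eq:L1}. We have $Q(x)-Q(y)=\operatorname{tr}(QA_{xy})$. So the pair $(x,y)$ contributes $\ll1/(X\|A_{xy}\|)$ to the integral. We remove three families of pairs.

There are $O(X)$ parallel pairs with $y\neq\pm x$. They have $\|A_{xy}\|\asymp X$ and contribute $O(1/X)$ in total.

Next consider the pairs with $0<|x\wedge y|<\beta X$. Replacing $y$ by $-y$ if necessary, assume $|x-y|\le|x+y|$. Those with $|x-y|\asymp s$ have $\|A_{xy}\|\asymp Rs$. By Lemma~\ref{lm:count}(4), they number $\ll Rs\min(Rs,\beta X)$. Summing over dyadic $s\ll R$ gives a contribution $\ll\beta\log(2/\beta)$.

All other pairs have $\|A_{xy}\|\ge\beta X$ by \eqref{eq:refl}. By Lemma~\ref{lm:count}(5), there are $\ll\beta^2X$ points of $S\setminus S'$ of length $\ll R$. The pairs containing one of them contribute $O(\beta)$.

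Let $P'$ be the sum over the remaining pairs. Expand $\int|P'|^2\omega\,dQ$. The term indexed by two pairs, with matrices $A=A_{xy}$ and $A'=A_{x'y'}$, is $T^2X^{-4}$ times
\[
\int\Psi(Q)\,\phi_T\Big(\frac TX\operatorname{tr}(QA)\Big)\overline{\phi_T\Big(\frac TX\operatorname{tr}(QA')\Big)}\,dQ ,
\]
where $\Psi$ has fixed compact support and bounded derivatives of each order. This integral is always $O(1/(\beta T))$. By Fourier inversion and the rapid decay of $\hat\Psi$, it is $O(T^{-10})$ unless
\[
\|A-\lambda A'\|\le X/(\beta T)\qquad\text{for some $\lambda$ with }\tfrac14\le|\lambda|\le4 .
\]
In that case, taking determinants in \eqref{eq:refl} gives $|x\wedge y|=|\lambda|\,|x'\wedge y'|+O(X/(\beta^2T))$. The formula for $\sigma_{xy}$ then gives $\sigma_{xy}=\pm\sigma_{x'y'}+O(\beta^{-4}/T)$. So one of the quadruples $(x,y,x',\pm y')$ is counted by $E$. By Lemma~\ref{lm:energy},
\[
\int|P'|^2\,\omega\,dQ\ll\frac{T^2}{X^4}\cdot\frac E{\beta T}+T^{-8}\ll\beta^2 .
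\]
Together with the bounds for the removed pairs, this proves \eqref{eq:L1}.
\end{proof}

\end{document}
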